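\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\claimproof}{\noindent\emph{Proof of claim.} }
\newcommand{\smallqed}{{\tiny ($\Box$)}\medskip}

\begin{document}

\title{The largest order of a graph of given diameter\\and metric dimension\\[2mm]
\large Nearly optimal bounds from the width and length of a tree decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
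\maketitle

\begin{abstract}
Let $G$ be a graph of order $n$, diameter $d$ and metric dimension $k$ that has a tree decomposition of width $w$ and length $\ell$. Beaudou, Dankelmann, Foucaud, Henning, Mary and Parreau proved that $n=\cO(kd^2(2\ell+1)^{3w+1})$. We show that, for $d\geq 6\ell$, the largest possible order is
$kd^2\ell^{m-1}+kd(\ell+1)^{m-1}$, where $m=\min\{w,k-1\}$, up to a factor polynomial in $m$. The upper bound holds for every $d$. This determines the exponents of $k$, $d$ and $\ell$, as well as the base of the exponential dependence on $w$. For graphs of treewidth $w$ we obtain $n\leq (2w)^{\cO(1)}k(d+1)^{w+1}$, where the best previous factor was $w^{\cO(w)}$. We also prove that $n\leq 2^{\cO(w)}kd^2\ell^{w-1}$ for graphs of treewidth $w$ and treelength $\ell$, even if no single decomposition achieves both values.
\end{abstract}

\section{Introduction}

A set $S$ of vertices of a graph is \emph{resolving} if no two vertices have the same list of distances to the members of $S$. The least size of such a set is the \emph{metric dimension}, a notion due to Slater~\cite{S75} and to Harary and Melter~\cite{HM76}. When the metric dimension and the diameter are both small, there are few possible lists, and hence few vertices. In this paper we determine how much further the order drops when the graph has a tree decomposition of prescribed width and length.

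\bigskip
\noindent\textbf{Important concepts and definitions.} Graphs are finite, simple and connected. We write $d(u,v)$ for the distance between two vertices, and use the same notation for the least distance between sets. A \emph{geodesic} is a shortest path. The \emph{distance vector} of $v$ to a set $A$ is $(d(v,a))_{a\in A}$. All constants hidden in $\cO$-notation are absolute.

A \emph{tree decomposition} of $G$ is a tree $T$ whose nodes, the \emph{bags}, are subsets of $V(G)$, such that every edge of $G$ lies in a bag and the bags containing any given vertex form a nonempty subtree. Its \emph{width} is the largest size of a bag minus one. Its \emph{length}~\cite{DG07} is the largest distance in $G$ between two vertices of one bag. The least possible width and length are the \emph{treewidth} and the \emph{treelength} of $G$. We may always assume that $T$ is \emph{reduced}, that is, no bag contains another.

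We use three standard facts. If $BB'$ is an edge of $T$, then $B\cap B'$ meets every path from a vertex in a bag on one side of this edge to a vertex in a bag on the other side. The bags that meet a connected subgraph form a subtree. Finally, pairwise intersecting subtrees have a common node (the Helly property).

\begin{definition}
For integers $k\geq 2$ and $d,\ell,w\geq 1$, let $N(k,d,\ell,w)$ be the largest order of a graph that has metric dimension at most $k$, diameter at most $d$, and a tree decomposition of width at most $w$ and length at most $\ell$.
\end{definition}

\noindent\textbf{Previous work.} For arbitrary graphs, Hernando, Mora, Pelayo, Seara and Wood~\cite{HMPSW10} found the exact maximum order, which is $\cO(k(2d/3+1)^k)$. Beaudou, Dankelmann, Foucaud, Henning, Mary and Parreau~\cite{BDFHMP18} showed that the maximum for trees is $(\frac18+o(1))kd^2$, and that
\[
N(k,d,\ell,w)=\cO\big(kd^2(2\ell+1)^{3w+1}\big).
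\]
They left open whether this bound, and its consequences for bounded treewidth and for chordal graphs, are tight.

Later improvements come from the study of profile complexity, and treat the width and the length separately. After work of Joret and Rambaud~\cite{JR24}, Beaudou, Bok, Foucaud, Quiroz and Raymond~\cite{BBFQR25} proved that
\begin{itemize}
\item $n\leq 2^{w+2}(w+1)^{w+1}k(d+1)^{w+1}$ for graphs of treewidth at most $w$,
\item $n=\cO(kd^2(\ell+1)^k)$ for graphs of treelength at most $\ell$, and
\item $n=\cO(k(2^kd+k^2d^2))$ for chordal graphs.
\end{itemize}
They note that the exponent of $d$ in the first bound is best possible, by a construction in~\cite{JR24}. For the related count of neighbourhoods of radius one, the exact dependence on the treewidth was recently found by Berthe, Foucaud, Lehtil\"a and Parreau~\cite{BFLP26}. To our knowledge, the joint dependence on $w$ and $\ell$ has remained open.

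\bigskip
\noindent\textbf{Our results and structure of the paper.} Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $k\geq 2$ and $d,\ell,w\geq 1$, and put
\[
m=\min\{w,k-1\},\qquad \Phi=kd^2\ell^{m-1}+kd(\ell+1)^{m-1}.
\]
Then $N(k,d,\ell,w)\leq (2m)^c\,\Phi$. If $d\geq 6\ell$, then also $N(k,d,\ell,w)\geq \Phi/(210m)$.
\end{theorem}

In particular, $N(k,d,\ell,w)$ has order of magnitude $kd^2\ell^{w-1}$ for fixed $w$, when $k>w$ and $d\geq 6\ell$. The two terms of $\Phi$ extend a phenomenon found in~\cite{BBFQR25} for chordal graphs, where the exponential part is only linear in $d$. They also show that the base $\ell+1$ in the treelength bound above can be lowered to $\ell$ when $d$ is large, although that bound is described in~\cite{BBFQR25} as nearly tight. The reason is Lemma~\ref{lem:step} below.

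At the cost of a factor $2^{\cO(w)}$, the width and the length may come from different decompositions.

\begin{theorem}\label{thm:separate}
Let $G$ be a graph of order $n\geq2$, diameter $d$ and metric dimension $k$. If $G$ has treewidth at most $w$ and treelength at most $\ell$, then $n\leq 32w\cdot 44^w\, kd^2\ell^{w-1}$.
\end{theorem}

Section~\ref{sec:lower} gives the constructions for the lower bound of Theorem~\ref{thm:main}. The upper bound is proved in Section~\ref{sec:upper}, and Theorem~\ref{thm:separate} in Section~\ref{sec:separate}. Section~\ref{sec:conclusion} lists what remains open.

\section{Large graphs with small resolving sets}\label{sec:lower}

Our building block is a graph $\Gamma_p(I,\lambda)$, defined for a nonempty finite set $I$ of integers and for integers $p,\lambda\geq0$. It has a \emph{terminal} $x_i$ for each $i\in I$. The graph $\Gamma_p(I,0)$ is a path of length $p$, one end of which serves as all the terminals.

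For $\lambda\geq1$ we first build a \emph{core}. If $|I|=1$, the core is the terminal alone. Otherwise we take disjoint paths of length $\lfloor\lambda/2\rfloor$, one starting at each $x_i$. Their other ends are identified if $\lambda$ is even, and made pairwise adjacent if $\lambda$ is odd. Then, for every nonempty $I'\subseteq I$, we add a copy of $\Gamma_p(I',\lambda-1)$ with terminals $x_i'$, called a \emph{child}, together with the edges $x_ix_i'$ for $i\in I'$.

\begin{lemma}\label{lem:gadget}
The graph $\Gamma_p(I,\lambda)$ has the following properties.
\begin{enumerate}[(a)]
\item $d(x_i,x_j)=\lambda$ for $i\neq j$, and every vertex is within distance $2\lambda+p$ of every terminal.
\item The terminals form a resolving set.
\item It has a tree decomposition of width at most $|I|$ and length at most $\max\{\lambda,1\}$ in which one bag contains all the terminals.
\item It has at least $(p+1)\big((\lambda+1)^{|I|}-\lambda^{|I|}\big)$ vertices.
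\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\lambda$. If $\lambda=0$ or $|I|=1$, the graph is a path of length $\lambda+p$ and everything is clear. Assume that $\lambda\geq1$ and $|I|\geq2$.

(a) A path joining two terminals through a child has length at least $\lambda+1$. Hence distances between vertices of the core can be measured in the core, and $d(x_i,x_j)=\lambda$. By induction, every vertex is within distance $\lambda+p$ of some terminal, and so within $2\lambda+p$ of all of them.

(b) Let $f_i=d(v,x_i)$. If $v$ lies in the core, at distance $t$ from $x_i$ on the path starting at $x_i$, then $f_i=t\leq\lambda/2$ and $f_j=\lambda-t$ for all $j\neq i$. These vectors are distinct for distinct vertices of the core, and each has two coordinates with sum $\lambda$.

Suppose that $v$ lies in the child indexed by $I'$, and let $f'$ be its distance vector to the terminals of that child, measured in the child. By (a), the coordinates of $f'$ differ by at most $\lambda-1$, and any two of them have sum at least $\lambda-1$. We get
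\[
f_i=f_i'+1\quad(i\in I'),\qquad f_i=\min f'+1+\lambda\quad(i\notin I').
\]
Any two coordinates of $f$ now have sum greater than $\lambda$, which distinguishes $v$ from the vertices of the core. Moreover $I'=\{i: f_i<\min f+\lambda\}$. So $f$ determines $I'$ and $f'$, and by induction it determines $v$.

(c) Given edges $y_iy_i'$ for $i\in I'$, we can \emph{slide} from the bag $\{y_i:i\in I'\}$ to the bag $\{y_i':i\in I'\}$ through the path of bags
\[
\{y_i': i\leq j\}\cup\{y_i: i\geq j\}\qquad(j\in I').
\]
These have at most $|I'|+1$ vertices and cover the given edges. Start with the bag of all terminals. Sliding repeatedly along the paths of the core gives a decomposition of the core, whose diameter is $\lambda$. From the initial bag we also slide to the terminals of each child, and attach the decomposition of that child. Since $d(x_i',x_j')\leq\lambda-1$, we have $d(x_i',x_j)\leq\lambda$, so the length is at most $\lambda$.

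(d) Sum over the children, using $\sum_{I'\subseteq I}\big(\lambda^{|I'|}-(\lambda-1)^{|I'|}\big)=(\lambda+1)^{|I|}-\lambda^{|I|}$. The empty set contributes zero.
\end{proof}

\begin{proposition}\label{prop:lower}
If $d\geq6\ell$, then $N(k,d,\ell,w)\geq\Phi/(210m)$.
\end{proposition}

\begin{proof}
Put $I=\{1,\dots,m\}$ and $D=\lfloor d/2\rfloor-2\ell$, so that $D\geq d/7$. We give one graph for each term of $\Phi$.

The first graph $G_1$ generalizes the hairy spiders of~\cite{BDFHMP18}. Let $R$ be the tree formed by $k-m$ paths of length $D$, its \emph{legs}, with a common end $o$. For each node $a$ of $R$, at distance $j$ from $o$, take a copy of $\Gamma_{D-j}(I,\ell-1)$ with terminals $x_i^a$. Join $x_i^a$ to $x_i^b$ for every edge $ab$ of $R$ and every $i\in I$. All vertices are within distance $\lfloor d/2\rfloor$ of $x_1^o$, so the diameter is at most $d$. Sliding between the terminals of adjacent copies gives a tree decomposition of width at most $m$ and length at most $\ell$.

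Let $v$ lie in the copy at $a$, and let $f$ be its distance vector to the terminals, measured in that copy. Then $d(v,x_i^b)=f_i+d_R(a,b)$ for all $b$ and $i$. Indeed, a path of this length exists. No path is shorter, because $G_1$ is a subgraph of the Cartesian product of $\Gamma_D(I,\ell-1)$ and $R$, and changing $p$ only changes pendant paths.

Let $S$ consist of the vertices $x_i^o$, and of $x_1^b$ for the far end $b$ of each leg. Then $|S|\leq k$. The difference $d(v,x_1^b)-d(v,x_1^o)$ equals $D-2d_R(o,a)$ if $a$ is on the leg of $b$, and $D$ otherwise. These differences determine $a$. The distances to the $x_i^o$ then determine $f$, and hence $v$. So $S$ is resolving. Finally,
\begin{equation}\label{eq:G1}
|V(G_1)|\geq (k-m)\frac{D^2}{2}\big(\ell^m-(\ell-1)^m\big)\geq\frac{k}{2m}\cdot\frac{d^2\ell^{m-1}}{98}.
\end{equation}

For the second graph $G_2$, take $\lfloor k/m\rfloor$ copies of $\Gamma_{D-1}(I,\ell)$, and join the terminal $x_1$ of the first copy to the terminal $x_1$ of every other copy. The diameter is at most $d$, and there is a tree decomposition of width at most $m$ and length at most $\ell$. The set of all terminals has size at most $k$. It resolves each copy, and two vertices in different copies are distinguished by one of the ends of a bridge that separates them. Finally,
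\[
|V(G_2)|\geq \lfloor k/m\rfloor D(\ell+1)^{m-1}\geq\frac{k}{2m}\cdot\frac{d(\ell+1)^{m-1}}{7}.
\]
The larger of the two orders is at least $\Phi/(210m)$.
\end{proof}

\section{Upper bounds from a tree decomposition}\label{sec:upper}

Throughout this section, $G$ has at least two vertices, diameter at most $d$, a resolving set $S$ of size at most $k$, and a reduced tree decomposition $T$ of length at most $\ell$. We may assume that $\ell\leq d$.

\subsection{Threads}\label{sec:threads}

We begin by cutting $T$ into paths, as in~\cite{BDFHMP18,BBFQR25}. For every vertex of $G$, fix a bag containing it, its \emph{home}. Let $T_S$ be the smallest subtree of $T$ containing the homes of the vertices of $S$. These homes and the bags of degree at least three in $T_S$ are called \emph{special}. There are at most $2k$ special bags. Deleting them from $T_S$ leaves at most $2k$ paths, the \emph{threads}.

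For a bag $B$ of $T_S$, let $V(B)$ be the set of vertices whose home has $B$ as its nearest bag in $T_S$. These sets partition $V(G)$, and $B$ meets every path from $V(B)$ to $S$.

Consider a thread $B_1,\dots,B_L$, lying between the special bags $B_0$ and $B_{L+1}$. Write $V_i=V(B_i)$ and $X_i=B_i\cap B_{i+1}$. A vertex is \emph{left of $X_i$} if it lies in a bag on the same side of the edge $B_iB_{i+1}$ as $B_i$, and \emph{right of $X_i$} if it lies in a bag on the other side. Every path from a vertex left of $X_i$ to a vertex right of $X_i$ meets $X_i$. According to the position of the homes, $S$ splits into a nonempty set $S^-$ left of $X_0$ and a nonempty set $S^+$ right of $X_L$.

A bag of the thread is \emph{inner} if it is disjoint from $B_0\cup B_{L+1}$. The bags of the thread that meet $B_0$ form an initial segment, and some vertex of $B_0$ lies in all of them. The same holds at the other end. For a vertex $x$ in a bag of the thread, let $\alpha(x)$ and $\beta(x)$ be the least and the greatest $j\in\{0,\dots,L+1\}$ with $x\in B_j$.

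\begin{lemma}\label{lem:step}
Let $x$ and $y$ lie in a common bag of the thread, with $\beta(x)\leq\min\{\beta(y),L\}$. Then $d(y,z)\leq d(x,z)+\ell-1$ for every $z$ right of $X_{\beta(x)}$. The symmetric statement holds for $\alpha$ and the left side.
\end{lemma}

\begin{proof}
A geodesic from $x$ to $z$ meets $X_{\beta(x)}$ in a vertex $x'$, and $x'\neq x$ because $x\notin B_{\beta(x)+1}$. Both $x'$ and $y$ lie in $B_{\beta(x)}$. Thus $d(y,z)\leq \ell+d(x',z)\leq\ell+d(x,z)-1$.
\end{proof}

\subsection{Using the length only}

\begin{proposition}\label{prop:length}
For $k\geq2$, the order of $G$ is $\cO\big(k^5d^2\ell^{k-2}+k^3d(\ell+1)^{k-1}\big)$.
\end{proposition}

\begin{proof}
For $\phi\in\mathbb Z^A$, the \emph{tube of side $q$} at $\phi$ is the set of $f\in\mathbb Z^A$ such that any two coordinates of $f-\phi$ differ by less than $q$. If one coordinate of $f$ is prescribed, at most $|A|q^{|A|-1}$ vectors of the tube remain: choose a coordinate where $f-\phi$ is least, and the excess of each other coordinate.

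Suppose that a subset $X$ of a bag meets all paths from $v$ to $A$. Then
\[
0\leq d(v,a)-d(v,X)-d(X,a)\leq\ell\qquad(a\in A),
\]
so the distance vector of $v$ to $A$ lies in a tube of side $\ell+1$ that depends only on $X$ and $A$. In particular, $|V(B)|\leq(d+1)k(\ell+1)^{k-1}$ for every special bag $B$.

Now consider a thread, and fix $s^-\in S^-$ and $s^+\in S^+$. First take the vertices $v\in V_i$ for which $B_i$ meets $B_0$. Let $x$ be a vertex common to all these bags. We have $0\leq d(v,x)+d(x,s)-d(v,s)\leq2\ell$ for all $s\in S$, so the pair $(d(v,s^-),d(v,s^+))$ takes at most $(d+1)(4\ell+1)$ values. The distance vectors to $S^-$ and to $S^+$ lie in tubes of side $\ell+1$ given by $X_0$ and $X_L$. Hence there are $\cO(k^2d(\ell+1)^{k-1})$ such vertices. The other end of the thread is symmetric.

It remains to count the vertices $v\in V_i$ with $B_i$ inner. Let $h=d(v,X_0)$. Among the vertices of $X_0$ at distance $h$ from $v$, choose $y$ with $\beta(y)$ least, and note that $\beta(y)<i$. For $x\in X_0$, put $\varepsilon(x)=1$ if $\beta(x)<\beta(y)$, and $\varepsilon(x)=0$ otherwise. Then
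\[
0\leq d(v,x)-h-\varepsilon(x)\leq\ell-1.
\]
This follows from the choice of $y$ when $\varepsilon(x)=1$, and from Lemma~\ref{lem:step}, with $x$ and $y$ exchanged, when $\varepsilon(x)=0$. Thus the distance vector of $v$ to $S^-$ lies in the tube of side $\ell$ at
\[
\phi(s)=\min_{x\in X_0}\big(\varepsilon(x)+d(x,s)\big).
\]
The vector $\phi$ is a nondecreasing function of $\beta(y)$, and each of its coordinates takes at most two values. So at most $|S^-|+1\leq k$ vectors $\phi$ occur, and there are at most $k^2(d+1)\ell^{|S^-|-1}$ distance vectors to $S^-$. The same argument applies to $S^+$, which leaves at most $k^4(d+1)^2\ell^{k-2}$ vertices. Summing over the special bags and the threads completes the proof.
\end{proof}

\subsection{Shattered sets and cells}

A family $\mathcal E$ of sets \emph{shatters} a set $\sigma$ if every subset of $\sigma$ has the form $E\cap\sigma$ with $E\in\mathcal E$. We need the following form of the Sauer--Shelah lemma.

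\begin{lemma}[Pajor~\cite{P85}]\label{lem:pajor}
A family $\mathcal E$ of subsets of a finite set shatters at least $|\mathcal E|$ sets.
\end{lemma}

We bound shattered sets by turning them into clique minors. This idea is due to Chepoi, Estellon and Vax\`es~\cite{CEV07}; see also Bousquet and Thomass\'e~\cite{BT15}. We implement it with the familiar additively weighted Voronoi cells.

Suppose that, for each $e$ in a finite index set, we are given a vertex $z_e$ and a real number $\theta_e$, and that no two of these numbers differ by an integer. Put $g_e(x)=d(x,z_e)-\theta_e$. The \emph{cell} $C_e$ is the set of vertices at which $g_e$ is the smallest of these functions. The cells are pairwise disjoint. One step along a geodesic towards $z_e$ lowers $g_e$ by one, and lowers no other function by more. This gives the following.

\begin{observation}\label{obs:cells}
If $v\in C_e$, then every geodesic from $v$ to $z_e$ lies in $C_e$. If $g_e(v)$ and $g_{e'}(v)$ are the two smallest values at $v$, then every geodesic from $v$ to $z_e$ or to $z_{e'}$ lies in $C_e\cup C_{e'}$.
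\end{observation}

\subsection{Using the width and the length}

From now on, $T$ also has width at most $w$. As $T$ is reduced, $|X_i|\leq w$ for all $i$. We shall prove the following theorem.

\begin{theorem}\label{thm:width}
The order of $G$ is at most $(2w)^{\cO(1)}k\big(d^2\ell^{w-1}+d(\ell+1)^w\big)$.
\end{theorem}

The plan is as follows. Suppose that $w-t$ disjoint short paths run through part of a thread, which leaves $t$ spare places in each $X_i$. Where many further short paths use these places, we can reduce $t$ by a constant fraction. Elsewhere, a count of shattered sets applies. The recursion has bounded branching and depth $\cO(\log 2w)$, and so it costs only a polynomial factor.

For vertices $v$ and $x$, define
\[
F_v(x)=\max_{s\in S}\big(d(v,s)-d(x,s)\big).
\]
We have $|F_v(x)-F_v(y)|\leq d(x,y)$ and $-d\leq F_v(x)\leq d(v,x)$. Also $F_v(x)+d(x,s)\geq d(v,s)$ for all $s\in S$, with equality when $x$ is on a geodesic from $v$ to $s$. Therefore, if a set $Y$ meets all paths from $v$ to $S$, then
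\begin{equation}\label{eq:decode}
d(v,s)=\min_{x\in Y}\big(F_v(x)+d(x,s)\big)\qquad(s\in S),
\end{equation}
and the restriction of $F_v$ to $Y$ determines $v$.

We treat two cases at once. \emph{Either $q=\ell+1$ and all bags of $T_S$ are allowed, or $q=\ell$ and only inner bags are considered.}

\begin{lemma}\label{lem:bag}
Let $M$ be a nonempty subset of a bag $B$, with $|M|\leq w$. For each integer $h$, at most $w^2q^{|M|-1}$ distinct restrictions $F_v|_M$ have minimum $h$. Consequently there are at most $3dw^2q^{|M|-1}$ restrictions in all, and $|V(B)|\leq 6dw^3q^{w-1}$.
\end{lemma}

\begin{proof}
All values of such a restriction lie in $[h,h+\ell]$, which settles the first statement for $q=\ell+1$. Let $B$ be inner. Among the vertices of $M$ with value $h$, choose $y$ with $\beta(y)$ greatest and $y'$ with $\alpha(y')$ least. Let $x\in M$. If $\beta(x)>\beta(y)$ or $\alpha(x)<\alpha(y')$, then $F_v(x)\in[h+1,h+\ell]$. Otherwise Lemma~\ref{lem:step} gives, for $s\in S^+$,
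\[
d(v,s)-d(x,s)\leq d(v,s)-d(y,s)+\ell-1\leq h+\ell-1,
\]
and the same bound for $s\in S^-$ by means of $y'$. Then $F_v(x)\in[h,h+\ell-1]$. So the choice of $y$ and $y'$ leaves at most $\ell^{|M|-1}$ restrictions. There are at most $2d+1\leq3d$ values of $h$.

For $v\in V(B)$, some subset of $B$ of size at most $w$ meets all paths from $v$ to $S$. Take $\{v\}$ if $v\in B$, and otherwise the intersection of $B$ with the next bag towards the home of $v$. This set lies in one of the at most $w+1$ subsets of $B$ of size $\min\{w,|B|\}$, and~\eqref{eq:decode} completes the proof.
\end{proof}

Fix a thread, and let $J=[a,b]$ be an interval of indices in $\{1,\dots,L\}$. Write $V_J=\bigcup_{i\in J}V_i$. A \emph{linkage} of $J$ is a set $\cP$ of pairwise disjoint paths from $X_{a-1}$ to $X_b$, where paths of length zero are allowed. We write $\|P\|$ for the length of a path $P$, and $\|\cP\|$ for the total length of $\cP$.

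Each $P\in\cP$ meets $X_i$ for $a-1\leq i\leq b$. Let $x_P(i)$ be its first vertex in $X_i$, and let $p_P(i)$ be the length of $P$ up to that vertex. A path from $X_{a-1}$ to $X_i$ meets $X_{i-1}$, so $p_P(i-1)\leq p_P(i)$. The \emph{weight} of $i\in J$ is $\sum_{P\in\cP}(p_P(i)-p_P(i-1))$. The weights have sum at most $\|\cP\|$.

\begin{lemma}\label{lem:split}
Let $\cP$ be a linkage of $J$ and let $\rho$ be a positive integer. Then $J$ can be partitioned into at most $\rho$ single indices and at most $\rho$ intervals, each of which has a linkage of $|\cP|$ paths with total length at most $\|\cP\|/\rho$.
\end{lemma}

\begin{proof}
Remove the longest initial interval of weight at most $\|\cP\|/\rho$, which may be empty. Then remove the next index, if there is one, and repeat. A round that ends with a single index removes weight more than $\|\cP\|/\rho$, so there are fewer than $\rho$ such rounds. For a removed interval $[a',b']$, use the subpaths from $x_P(a'-1)$ to $x_P(b')$.
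\end{proof}

Put $\eta=1/100$. For $0\leq t\leq w-1$, an interval $J=[a,b]$ is \emph{$t$-good} if it has a linkage $\cP$ with
\[
|\cP|=w-t,\qquad \|P\|\leq\eta\ell\ \text{ for all }P\in\cP,\qquad \|\cP\|\leq\eta(t+1)\ell.
\]
In this case any two vertices of $X_{a-1}\cup\dots\cup X_b$ are at distance at most $3\ell$, since each $X_i$ meets the paths of $\cP$.

Fix such a linkage and put $\mu=\lfloor\eta t\rfloor+1$. An index $i\in J$ is \emph{left-linked} if there are $\mu$ disjoint paths from $X_{a-1}$ to $X_{i-1}$, each of length at most $3\ell$, that avoid all paths of $\cP$. It is \emph{right-linked} if there are $\mu$ such paths from $X_i$ to $X_b$. It is \emph{free} if it is neither. The left-linked indices form an initial segment of $J$, and the right-linked ones a final segment. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:free}
If $q\geq2$ and $J$ is $t$-good, then $\sum_{i\text{ free}}|V_i|=\cO(w^4\ell dq^{w-1})$.
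\end{lemma}

\begin{proof}
At most $w\ell$ indices have positive weight, and Lemma~\ref{lem:bag} accounts for them. The remaining free indices form at most $2w\ell$ maximal intervals, which we call \emph{blocks}. For a block $I=[i_1,i_2]$, the vertex $x_P(i)$ and the number $p_P(i)$ are constant for $i_1-1\leq i\leq i_2$. Denote them by $x_P(I)$ and $p_P(I)$. The set $M_I=\{x_P(I):P\in\cP\}$ has $w-t$ vertices. It is contained in $X_{i_1-1}$ and in every $B_i$ with $i\in I$.

The \emph{label} of $v\in V_I$ is the vector $u\in\mathbb Z^{\cP}$ given by
\[
u_P=F_v(x_P(I))+p_P(I).
\]
Let $V_{I,u}$ be the set of vertices of $V_I$ with label $u$. For $v\in V_{I,u}$ and any vertex $y$, the properties of $F_v$ give
\begin{equation}\label{eq:label}
d(v,y)\geq u_P-p_P(I)-d(x_P(I),y).
\end{equation}
Let $y_P$ be the first vertex of $P$, and let $Z=X_{a-1}\cup X_b$. For $z\in Z$ put
\[
\gamma_{I,u}(z)=\min_{P\in\cP}\big(u_P-p_P(I)+d(x_P(I),z)\big),\qquad
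\gamma_u(z)=\min_{P\in\cP}\big(u_P+d(y_P,z)\big).
\]
Then $\gamma_{I,u}(z)\leq\gamma_u(z)$. We encode $v\in V_{I,u}$ by the set
\[
E(v)=\{(z,r)\in Z\times\mathbb Z:\ d(v,z)\leq r<\gamma_{I,u}(z)\}.
\]
Given $I$ and $u$, this set determines the numbers $\delta(z)=\min\{d(v,z),\gamma_{I,u}(z)\}$. For $s\in S$ we have $d(v,s)=\min_{z\in Z}(\delta(z)+d(z,s))$. Indeed, $Z$ meets every geodesic from $v$ to $s$, and
\[
\gamma_{I,u}(z)+d(z,s)\geq\min_{P\in\cP}\big(F_v(x_P(I))+d(x_P(I),s)\big)\geq d(v,s).
\]
So $E$ is injective on $V_{I,u}$. By Lemma~\ref{lem:pajor}, $|V_{I,u}|$ is at most the number of sets shattered by $\mathcal E_{I,u}=\{E(v):v\in V_{I,u}\}$.

We next find a ground set that does not depend on $I$. If $y$ lies on $P\in\cP$, then $d(v,y)\geq u_P-2\|P\|$ by~\eqref{eq:label}, and hence
\begin{equation}\label{eq:hit}
d(v,y)+d(y,z)\geq\gamma_u(z)-3\|P\|\qquad(z\in Z).
\end{equation}
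If $z$ is an end of $P$, taking $y=z$ gives $d(v,z)\geq\gamma_u(z)-3\|P\|$. For any $z\in Z$, taking $y=y_P$ gives
\[
d(v,z)\geq d(v,y_P)-d(y_P,z)\geq\gamma_u(z)-3\|P\|-2d(y_P,z)\geq\gamma_u(z)-7\ell.
\]
Let $U_u$ be the set of pairs $(z,r)$ with $\gamma_u(z)-3\|P\|\leq r<\gamma_u(z)$ if $z$ is an end of some $P\in\cP$, and with $\gamma_u(z)-7\ell\leq r<\gamma_u(z)$ otherwise. Then $E(v)\subseteq U_u$.

Call $(z,r)\in U_u$ \emph{deep} if $r<\gamma_u(z)-3\eta\ell$, and \emph{shallow} otherwise. At most $2t$ vertices of $Z$ are not ends of paths of $\cP$. So there are at most $14t\ell$ deep pairs, and at most $6\|\cP\|+6\eta t\ell\leq12\eta(t+1)\ell$ shallow pairs.

Let $\sigma$ be shattered by $\mathcal E_{I,u}$. Each $e=(z_e,r_e)\in\sigma$ satisfies $r_e<\gamma_{I,u}(z_e)$. Choose numbers $\theta_e\in(r_e,r_e+1)$ with distinct fractional parts, and form the functions $g_e$ and the cells $C_e$. For $v\in V_{I,u}$ we have $e\in E(v)$ if and only if $g_e(v)<0$. For each $e$, choose $v_e\in V_{I,u}$ with $E(v_e)\cap\sigma=\{e\}$, and a geodesic $Q_e$ from $v_e$ to $z_e$. It has length at most $r_e$, and it lies in $C_e$ by Observation~\ref{obs:cells}. In particular, the paths $Q_e$ are pairwise disjoint.

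\begin{claim}\label{cl:deep}
The set $\sigma$ contains at most $2\eta t$ deep pairs.
\end{claim}
\claimproof
If $e$ is deep, then $Q_e$ avoids all paths of $\cP$, by~\eqref{eq:hit}. If moreover $z_e\in X_{a-1}$, then $Q_e$ contains a geodesic between $X_{i_1-1}$ and $X_{a-1}$, whose length is at most $3\ell$. Since $i_1$ is not left-linked, there are at most $\mu-1\leq\eta t$ such pairs. Since $i_2$ is not right-linked, the same bound holds for deep pairs with $z_e\in X_b$.~\smallqed

\begin{claim}\label{cl:size}
We have $|\sigma|\leq t+1$.
\end{claim}
\claimproof
Let $\Omega$ be the set of vertices $x$ such that $d(v,x)+g_e(x)<0$ for some $v\in V_{I,u}$ and some $e\in\sigma$. It is disjoint from $M_I$, because~\eqref{eq:label} gives
\[
d(v,x_P(I))+d(x_P(I),z_e)\geq\gamma_{I,u}(z_e)\geq r_e+1.
\]
Put $D_e=\Omega\cap C_e$, and note that $Q_e$ lies in $D_e$. If $x\in D_e$, then the inequality defining $\Omega$ holds at $x$ with this $e$, and it persists along any geodesic from $x$ to $z_e$. Thus $D_e$ induces a connected subgraph.

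For distinct $e,e'\in\sigma$, choose $v\in V_{I,u}$ with $E(v)\cap\sigma=\{e,e'\}$. The geodesics from $v$ to $z_e$ and to $z_{e'}$ lie in $\Omega$, and in $C_e\cup C_{e'}$ by Observation~\ref{obs:cells}. So an edge joins $D_e$ and $D_{e'}$.

It follows that the subtrees of $T$ formed by the bags meeting the sets $D_e$ pairwise intersect. Each of them also meets the path $B_{i_1},\dots,B_{i_2}$, because $Q_e$ meets $X_{i_1-1}$ or $X_{i_2}$. By the Helly property, some $B_i$ with $i\in I$ meets every $D_e$. This bag also contains $M_I$, so $|\sigma|+w-t\leq w+1$.~\smallqed

\begin{claim}\label{cl:unique}
For a fixed label $u$, a set $\sigma$ of size $t+1$ is shattered by $\mathcal E_{I,u}$ for at most one block $I$.
\end{claim}
\claimproof
Suppose that $\sigma$ is shattered for two blocks, with $I$ preceding $I'=[i_1',i_2']$, and let $X=X_{i_1'-1}$. Use the same cells for both blocks. Choose $v_e$ in $V_{I',u}$ if $z_e\in X_{a-1}$, and in $V_{I,u}$ otherwise. The resulting geodesics $Q_e$ lie in distinct cells, and each of them meets $X$.

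Since $d(x_P(I),x_P(I'))\leq p_P(I')-p_P(I)$, inequality~\eqref{eq:label} gives $d(v_e,x_P(I'))\geq u_P-p_P(I')$ in both cases. So a path from $v_e$ to $z_e$ through a vertex of $M_{I'}$ has length at least $\gamma_{I',u}(z_e)>r_e$. Hence the $Q_e$ avoid $M_{I'}$, and $|\sigma|\leq|X\setminus M_{I'}|\leq t$, a contradiction.~\smallqed

It remains to count. Consider the subsets of $U_u$ with at most $j$ elements, of which at most $2\eta t$ are deep. Put $\xi=2/q\leq1$. Give each shallow pair the mass $\xi$, each deep pair the mass $\eta\xi$, and each subset the product of the masses of its elements. Every subset under consideration has mass at least $\xi^j\eta^{2\eta t}$. As $\xi\ell\leq2$, the total mass of all subsets of $U_u$ is at most
\[
(1+\xi)^{12\eta(t+1)\ell}(1+\eta\xi)^{14t\ell}\leq\exp(52\eta(t+1)).
\]
Since $52\eta+2\eta\ln(1/\eta)<0.62$, the number of subsets under consideration is at most
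\[
A_j=(q/2)^j\exp(0.62(t+1)).
\]
Using $\exp(0.63)<2$ and $\|\cP\|\leq\eta(t+1)\ell$, we obtain
\begin{equation}\label{eq:A}
A_t\leq2q^t\qquad\text{and}\qquad A_{t+1}\exp(\|\cP\|/\ell)\leq q^{t+1}.
\end{equation}

By Lemma~\ref{lem:bag}, at most $3dw^2q^{w-t-1}$ labels occur in any one block. By Claim~\ref{cl:deep}, the shattered sets of size at most $t$, counted over all blocks and labels, therefore number at most
\[
2w\ell\cdot3dw^2q^{w-t-1}\cdot A_t\leq12w^3\ell dq^{w-1}.
\]

For the sets of size $t+1$, we show that the number of distinct labels in all blocks together is
\[
\cO\big(w^4dq^{w-t-1}\exp(\|\cP\|/\ell)\big).
\]
If $\ell\leq w$, this holds because there are at most $2w^2$ blocks. Let $\ell>w$. The least coordinate $h$ of a label lies in $[-d,2d]$ and is attained at some $P_0\in\cP$. Every other coordinate $u_P$ lies in $[h,h+\ell+\|P\|]$. Given $h$ and $P_0$, the number of labels is thus at most
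\[
\prod_{P\neq P_0}(\ell+1+\|P\|)\leq\ell^{w-t-1}\exp\big((w+\|\cP\|)/\ell\big)\leq 3q^{w-t-1}\exp(\|\cP\|/\ell),
\]
as required. By Claims~\ref{cl:deep} and~\ref{cl:unique}, each label contributes at most $A_{t+1}$ shattered sets of size $t+1$ over all blocks. By~\eqref{eq:A}, the total is $\cO(w^4dq^w)$. Claim~\ref{cl:size} excludes larger sets, and $q\leq2\ell$, so the lemma follows.
\end{proof}

\begin{lemma}\label{lem:short}
If $J=[a,b]$ and $d(X_{a-1},X_b)\leq\eta\ell$, then $|V_J|\leq(2w)^{\cO(1)}\ell dq^{w-1}$.
\end{lemma}

\begin{proof}
If $q=1$, then $\ell=1$, and $X_{a-1}$ and $X_b$ share a vertex. The minima of $F_v$ on these two sets differ by at most one, so~\eqref{eq:decode} and Lemma~\ref{lem:bag} give $|V_J|\leq9dw^4$.

Let $q\geq2$. The interval $J$ is $(w-1)$-good. We describe a recursive step for an arbitrary $t$-good interval $[a,b]$ with linkage $\cP$. Its free indices contribute $\cO(w^4\ell dq^{w-1})$ vertices, by Lemma~\ref{lem:free}.

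Suppose that the left-linked indices form a nonempty interval $[a,i]$. Set the index $i$ aside. If $i>a$, then $[a,i-1]$ has a linkage consisting of initial segments of the paths of $\cP$ and $\mu$ further paths. This linkage has $w-t+\mu$ paths, so $\mu\leq t$. Its total length is at most $\eta(t+1)\ell+3\mu\ell\leq5\mu\ell$.

Apply Lemma~\ref{lem:split} to it with $\rho=10/\eta=1000$. Each resulting interval has a linkage of $w-t+\mu$ paths with total length at most $\eta\mu\ell/2$. Discard its $\lfloor\mu/2\rfloor$ longest paths. The remaining ones have length at most $\eta\ell$ each, and there are $w-t'$ of them, where $t'=t-\lceil\mu/2\rceil$. From $\mu\leq t$ we get $\mu/2\leq t'+1$, so the interval is $t'$-good. From $\mu\geq\max\{1,\eta t\}\geq\eta(t+1)/2$ we get
\[
t'+1\leq(1-\eta/4)(t+1).
\]
The right-linked indices are treated symmetrically, and Lemma~\ref{lem:bag} accounts for the $\cO(1)$ single indices.

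Thus, apart from $\cO(w^4\ell dq^{w-1})$ vertices, a $t$-good interval is covered by at most $2000$ intervals that are $t'$-good, and by none if $t=0$. The recursion has depth at most $1+(4/\eta)\ln w$. It therefore visits $(2w)^{\cO(1)}$ intervals, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
Lemma~\ref{lem:bag} with $q=\ell+1$ accounts for the special bags. Consider a thread, and let $B_1,\dots,B_i$ be its bags that meet $B_0$. Then $X_0$ and $X_{i-1}$ share a vertex. Applying Lemma~\ref{lem:short} to $[1,i-1]$ and Lemma~\ref{lem:bag} to $B_i$, with $q=\ell+1$, shows that these bags contribute at most $(2w)^{\cO(1)}d(\ell+1)^w$ vertices. The other end is symmetric.

The inner bags, if any, form an interval $[a,b]$. A geodesic from $X_{a-1}$ to $X_b$ is a linkage of length at most $d$. By Lemma~\ref{lem:split} with $\rho=\lceil d/(\eta\ell)\rceil$, the interval splits into $\cO(d/\ell)$ single indices and intervals to which Lemma~\ref{lem:short} applies. Taking $q=\ell$, they contribute at most $(2w)^{\cO(1)}d^2\ell^{w-1}$ vertices. Summing over the at most $2k$ threads completes the proof.
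\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Proposition~\ref{prop:lower}. For the upper bound we may assume that $\ell\leq d$, since no decomposition has length greater than $d$ and $\Phi$ is nondecreasing in $\ell$. Theorem~\ref{thm:width} if $m=w$, and Proposition~\ref{prop:length} if $m=k-1$, give
\[
N(k,d,\ell,w)\leq(2m)^{\cO(1)}k\big(d^2\ell^{m-1}+d(\ell+1)^m\big).
\]
If $\ell\leq m$, then $d(\ell+1)^m\leq2md(\ell+1)^{m-1}$. Otherwise $d(\ell+1)^m\leq3d\ell^m\leq3d^2\ell^{m-1}$.
\end{proof}

We record the two extreme values of the length. Taking $\ell=d$ in Theorem~\ref{thm:width} gives the first corollary.

\begin{corollary}
A graph of treewidth at most $w$, diameter $d$ and metric dimension $k$ has at most $(2w)^{\cO(1)}k(d+1)^{w+1}$ vertices.
\end{corollary}

The graphs with a decomposition of length at most $1$ and width at most $\omega-1$ are exactly the chordal graphs of clique number at most $\omega$. This gives the second.

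\begin{corollary}
Let $k,\omega\geq2$, $d\geq6$ and $m=\min\{\omega,k\}-1$. Up to a factor polynomial in $m$, the largest order of a chordal graph with clique number at most $\omega$, diameter at most $d$ and metric dimension at most $k$ is $kd^2+kd\,2^m$.
\end{corollary}

\section{Graphs of given treewidth and treelength}\label{sec:separate}

Here we use one decomposition to reduce the problem to $2w$ vertices, and another to confine the differences of the distances to those vertices. The set system below is that of Le and Wulff-Nilsen~\cite{LW24}, who adapted one of Li and Parter~\cite{LP19}. Their theorem bounds its shattered sets by $w+1$. We need the bound $w$, so we include the argument.

\begin{proof}[Proof of Theorem~\ref{thm:separate}]
We may assume that $\ell\leq d$. Apply the construction of Section~\ref{sec:threads} to a reduced decomposition of width at most $w$. It partitions $V(G)$ into at most $4k$ sets, one for each special bag and one for each thread. For each of them, a set $Z$ of at most $2w$ vertices meets all its paths to the resolving set: take the special bag, or $X_0\cup X_L$. Vertices in the same set thus have distinct distance vectors to $Z$. It suffices to show that there are at most $8wd^2(44\ell)^w/\ell$ distance vectors to such a set $Z$.

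Fix $z_0\in Z$, and let $H$ be the union of one geodesic from $z_0$ to each vertex of $Z$. Choose a set $Y$ of at most $2w(d/\ell+1)\leq4wd/\ell$ vertices such that every vertex of $H$ is within distance $\ell$ of $Y$.

Now take a decomposition of length at most $\ell$. The bags meeting $H$ form a subtree. Given a vertex $v$, let $B$ be the bag of this subtree nearest to some bag containing $v$. Then $B$ meets every path from $v$ to $Z$, and some $y\in Y$ is within distance $2\ell$ of all vertices of $B$. Assign $v$ to $y$. For all $z\in Z$ we have $0\leq d(v,y)+d(y,z)-d(v,z)\leq4\ell$, so $d(v,z)-d(v,z_0)$ is within $4\ell$ of $d(y,z)-d(y,z_0)$.

Fix $y$. Let $U$ be the set of pairs $(z,r)$ with $z\in Z\setminus\{z_0\}$, $r\in\mathbb Z$ and
\[
-4\ell\leq r-d(y,z)+d(y,z_0)<4\ell.
\]
Then $|U|\leq16w\ell$. The distance vector to $Z$ of a vertex $v$ assigned to $y$ is determined by $d(v,z_0)$ and by
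\[
E(v)=\{(z,r)\in U: d(v,z)-d(v,z_0)\leq r\}.
\]

Suppose that the sets $E(v)$ shatter $\sigma$. For each $e=(z_e,r_e)\in\sigma$, choose $\theta_e\in(r_e,r_e+1)$, with distinct fractional parts. Add the index $0$, with vertex $z_0$ and $\theta_0=0$, and form the cells. We have $e\in E(v)$ if and only if $g_e(v)<g_0(v)$. A vertex with $E(v)\cap\sigma=\emptyset$ lies in $C_0$. A vertex with $E(v)\cap\sigma=\{e\}$ lies in $C_e$, and $g_0$ is the second smallest function there. At a vertex with $E(v)\cap\sigma=\{e,e'\}$, the two smallest functions are $g_e$ and $g_{e'}$.

By Observation~\ref{obs:cells}, the $|\sigma|+1$ cells are nonempty, connected and pairwise joined by edges. So $G$ has $K_{|\sigma|+1}$ as a minor, and $|\sigma|\leq w$. By Lemma~\ref{lem:pajor}, there are at most $\sum_{j\leq w}\binom{16w\ell}{j}\leq(44\ell)^w$ sets $E(v)$. Multiplying by at most $2d$ values of $d(v,z_0)$ and at most $4wd/\ell$ choices of $y$ gives the required bound.
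\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{thm:main} leaves a factor polynomial in $m$ undetermined, and our proof gives a large exponent $c$. Some such factor is needed: for $\ell\geq w$, $k\geq2w$ and $d\geq6\ell$, the first inequality in~\eqref{eq:G1} gives $N(k,d,\ell,w)=\Omega(wkd^2\ell^{w-1})$. Is this the exact order of magnitude in that range?

The lower bound also needs some condition relating $d$ and $\ell$. When $\ell=d$ is large and $w\geq k$, the bound of~\cite{HMPSW10} is smaller than $\Phi$ by a factor exponential in $k$. For $\max\{6,\ell\}\leq d<6\ell$, Proposition~\ref{prop:lower} with $\lfloor d/6\rfloor$ in place of $\ell$ still shows that $\Phi$ is correct up to a factor $2^{\cO(m)}$. We do not know the right base of the exponential in this range, nor the best base in Theorem~\ref{thm:separate}.

\end{document}
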